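# The sharp zero–one law for finite metric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldbring, Hart and Kruckman proved that the value of each sentence of continuous logic on a random $n$-point metric space of diameter at most 1 converges in probability. We determine the optimal error in this law, including its leading constant, uniformly over sentences with up to $\frac12\log n$ variables. Along the way we show that the minimum distance is $\frac12-(1+o(1))\sqrt{3\log n/(8n)}$, answering a question of Kozma, Meyerovitch, Peled and Samotij. We also show that the exact zero–one law for predicates $d(u,v)\le t$ holds if and only if the threshold $t=\frac12$ is excluded.

## 1. Introduction

Let $X_n=([n],d)$ be drawn, by normalized Lebesgue measure, from the metric spaces on $[n]$ of diameter at most 1. Logarithms are natural, and *whp* means with probability tending to 1.

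Formulas of continuous logic [1] are built from the atomic formulas $d(u,v)$ using continuous connectives $f:[0,1]^j\to[0,1]$ and the quantifiers $\sup$ and $\inf$.

### Previous results

Goldbring, Hart and Kruckman [4] proved that $\sigma^{X_n}\to\sigma^{\rm AS}$ in probability for each fixed sentence $\sigma$. Here $\sigma^{\rm AS}$ is the value of $\sigma$ in any model of a complete theory $T_{\rm AS}$. This theory says that nonzero distances lie in $[\frac12,1]$ and that one-point extensions with such distances are approximately realized. Their theorem gives no rate.

Its geometric input is due to Kozma, Meyerovitch, Peled and Samotij [6], who showed that whp
$$\left(\tfrac16-o(1)\right)n^{-1/2}\le \tfrac12-\min_{u\ne v}d(u,v)\le O(n^{-1/30})$$
and asked for the true order. To my knowledge these are the best previous bounds.

In other models, Mubayi and Terry [7] proved a first-order zero–one law for metrics with values in $\{1,\dots,r\}$, with $r$ fixed and even. Benedikt and Zhukovskii [2] proved concentration results for a real-valued logic on Erdős–Rényi graphs.

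### New results

Define the *modulus* $\mu_\varphi$ of a formula recursively. Atomic formulas have modulus $\mu(t)=t$, quantifiers leave the modulus unchanged, and
$$\mu_{f(\varphi_1,\dots,\varphi_j)}(t)=\mu_f\big(\max_i\mu_{\varphi_i}(t)\big),$$
where $\mu_f$ is the modulus of continuity of $f$ in the sup norm. Always $\mu_\varphi(t)\to0$ as $t\to0$. Call $\varphi$ *nonexpansive* if $\mu_\varphi(t)\le t$ for all $t$.

Put
$$\Delta_2(n)=\sqrt{\frac{3\log n}{8n}},\qquad \Delta_k(n)=\frac12\left(\frac{(k-1)\log n}{n}\right)^{1/(k-1)}\quad(k\ge3).$$
Define nonexpansive sentences $\sigma_k$ with $k$ variables by
$$\sigma_2=\sup_{u,v}\min\{d(u,v),(\tfrac12-d(u,v))_+\},$$
$$\sigma_k=\sup_{u_1,\dots,u_{k-1}}\min\Big\{\min_{i<j}d(u_i,u_j),\ \inf_w\max_i\big(1-d(u_i,w)\big)\Big\}\quad(k\ge3).$$

**Theorem 1 (sharp zero–one law).** Fix $\epsilon>0$ and let $2\le k=k(n)\le\frac12\log n$. Whp both of the following hold.

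1. Simultaneously for all sentences $\sigma$ with at most $k$ distinct variables, of any quantifier depth,
$$|\sigma^{X_n}-\sigma^{\rm AS}|\le\mu_\sigma\big((1+\epsilon)\Delta_k(n)\big).$$
2. $|\sigma_k^{X_n}-\sigma_k^{\rm AS}|\ge(1-\epsilon)\Delta_k(n)$.

Part 1 contains the theorem of [4]. Together, the two parts show that the largest error of a nonexpansive $k$-variable sentence is $(1+o(1))\Delta_k(n)$.

We have $\Delta_k(n)\to0$ when $k=o(\log n)$, and $\Delta_k(n)\to\frac12e^{-1/c}$ when $k\sim c\log n$. Hence *the law holds uniformly over nonexpansive sentences with at most $k(n)$ variables if and only if $k(n)=o(\log n)$.*

**Theorem 2 (minimum distance).** In probability,
$$\sqrt{\frac n{\log n}}\left(\frac12-\min_{u\ne v}d(u,v)\right)\longrightarrow\sqrt{\frac38}.$$

**Theorem 3 (exact laws).** Let $T\subseteq(0,1)$. Regard $X_n$ as a classical structure with the relations $d(u,v)\le t$ for $t\in T$.

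- If $\frac12\notin T$, every first-order sentence has limiting probability 0 or 1.
- If $\frac12\in T$, there is a first-order sentence whose probability has limit inferior 0 and limit superior 1.

The first half of Theorem 3 also follows easily from [4]. The second half is the new part.

The proofs use the convexity of the set of metrics through the Brunn–Minkowski inequality. They do not use the estimates of [6].

## 2. Consequences of convexity

From now on write $x_{uv}=2d(u,v)$ and $N=\binom n2$. For $0\le a\le1$, let $K_a$ be the set of $x\in[1-a,2]^N$ satisfying all triangle inequalities. Let $P_a$ be uniform measure on $K_a$, with expectation $E_a$. Our measure is $P=P_1$. Since $K_0=[1,2]^N$, each $K_a$ has volume at least 1.

We take $n$ large and put
$$\eta=n^{-1/2},\quad \omega=(\log n)^{1/10},\quad s=\omega^4\eta,\quad \tau=\omega^5\eta=\sqrt{\frac{\log n}n},\quad \delta=\eta\log^5n.$$
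A quantity is *negligible* if it is $O(\exp(-c\log^2n))$ for an absolute $c>0$. Write
$$Z_v(t)=|\{w\ne v:x_{vw}\le t\}|.$$
We apply Chernoff bounds to sequences of trials whose conditional success probabilities are bounded above or below. This is justified by coupling with independent trials.

For a set $E$ of pairs, the sets $A_t=\{x\in K_a:x_e\le t\ \forall e\in E\}$ satisfy $\lambda A_t+(1-\lambda)A_{t'}\subseteq A_{\lambda t+(1-\lambda)t'}$ for $0<\lambda<1$. By Brunn–Minkowski,
$$t\longmapsto P_a(x_e\le t\ \ \forall e\in E)\quad\text{is log-concave.}\tag{1}$$
If $g$ is log-concave, $t_0<t_1<t_2$, $g(t_1)\le A$ and $g(t_2)\ge A'>0$, then
$$g(t_0)\le A\,(A/A')^{(t_1-t_0)/(t_2-t_1)}.\tag{2}$$

**Lemma 4.** For every set $E$ of pairs and every $t\ge0$,
$$P(x_e\le2-t\ \ \forall e\in E)\le\exp(-|E|t/2).$$

*Proof.* Call the left side $h_E(t)$, and put $q(t)=P(x_{12}>2-t)$. Fix $n$ and let $t\downarrow0$. Two given coordinates both exceed $2-t$ with probability $O_n(t^2)$. By symmetry and inclusion–exclusion,
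$$h_E(t)=1-|E|q(t)+O_n(t^2).$$
When $E$ consists of all pairs, scaling gives $h_E(t)=(1-t/2)^N$. Hence $q(t)=t/2+O_n(t^2)$.

For general $E$, the concave function $\log h_E$ therefore vanishes at 0 and has right derivative $-|E|/2$ there. It lies below its tangent. ∎

**Lemma 5.** If $0<b\le a\le1$, then
$$P_a(x_{12}\le1+b)\ge\frac b{2\log(4a/b)}.$$

*Proof.* Let $Y$ count the coordinates that are at most $1+b$, and let $\lambda=b/(4a)$. By Jensen's inequality and $\operatorname{Vol}K_a\ge1$,
$$\lambda^{E_aY}\le E_a\lambda^Y\le\int_{[1-a,2]^N}\lambda^Y\,dx=(1-b+\lambda(a+b))^N\le e^{-bN/2}.$$
Take logarithms and use symmetry. ∎

**Lemma 6.** $P(\min_e x_e<1-\delta)$ is negligible.

*Proof.* If $x_{vw}\le1-\eta$ for all $w\in W$, then every pair inside $W$ has length at most $2-2\eta$. For $m=\lceil4\sqrt n\log n\rceil+1$, Lemma 4 gives
$$P(Z_v(1-\eta)\ge m)\le n^me^{-\eta\binom m2}\le n^{-m}.$$
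Thus $F(t)=P(x_{12}\le t)$ satisfies $F(1-\eta)\le5\eta\log n$. With $b=\eta\log^3n$, Lemma 5 gives $F(1+b)\ge\eta\log^2n$. By (1) and (2),
$$F(1-\delta)\le e^{-(\delta-\eta)/(b+\eta)}\le e^{-\frac12\log^2n}.$$
Sum over all pairs. ∎

Put $Q=P_\delta$. By Lemma 6, the total variation distance between $P$ and $Q$ is negligible, and $Q\le2P$.

We record some facts valid for all $a\le\delta$. A triangle with sides in $[1-a,2]$ satisfies all its inequalities as soon as one side lies in $[1+a,2-2a]$. Under $P_a$, given all other coordinates, $x_{uv}$ is therefore uniform on an interval $J$ with
$$[1+a,2-2a]\subseteq J\subseteq[1-a,2].\tag{3}$$
The left endpoint of $J$ is $\max(1-a,L_{uv})$, where
$$L_{uv}=\max_{w\ne u,v}|x_{uw}-x_{vw}|.$$
The conditional density on $J$ lies between $(1+\delta)^{-1}$ and $\beta:=(1-3\delta)^{-1}$. In particular, for a Borel set $A$ with $\beta|A|\le1$, the graph $\{e:x_e\in A\}$ is stochastically dominated by $G(n,\beta|A|)$.

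Write $B=[1+\delta,2-2\delta]$.

**Lemma 7.** Outside an event of negligible $Q$-probability, every vertex $v$ satisfies:

- (a) $|\{w\ne v:x_{vw}\notin B\}|\le8n\delta$;
- (b) $Z_v(1+\eta)\le2\omega\sqrt n$;
- (c) $Z_v(1-s)\le\sqrt n/\log^{10}n$.

*Proof.* It suffices to treat one vertex. Note that $e^{\omega/2}$ grows faster than every power of $\log n$. Part (a) follows from Chernoff's bound, since $[1-\delta,2]\setminus B$ has length $4\delta$.

(b) Let $m=\lceil\omega\sqrt n\rceil+1$, and fix an $m$-set $W\not\ni v$. Condition on all coordinates except the $x_{vw}$ with $w\in W$. The probability that these are all at most $1-\eta$ is at most $(\beta\delta)^m$. It is zero unless all pairs in $W$ have length at most $2-2\eta$. By Lemma 4,
$$Q(Z_v(1-\eta)\ge m)\le2\binom nm(\beta\delta)^me^{-\eta\binom m2}\le2\big(e\beta e^{-\omega/2}\log^5n\big)^m\le e^{-\sqrt n}.\tag{4}$$
By Chernoff's bound, outside a negligible event at most $4\sqrt n$ pairs at $v$ have length in $[1-\eta,1+\eta]$. This proves (b).

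(c) Now let $m=\lceil\log^2n\rceil$, and consider the falling factorial moment $g(t)=E_\delta[(Z_v(t))_m]$. By symmetry, $g$ is a constant multiple of a function of the form (1), so it is log-concave. By (4),
$$g(1-\eta)\le(\omega\sqrt n+2)^m+n^me^{-\sqrt n}\le(2\omega\sqrt n)^m.$$
Lemma 5, with $a=\delta$ and $b=\omega^3\eta$, gives $E_\delta Z_v(1+b)\ge\omega^2\sqrt n+m$. Since $(z)_m\ge(z-m)_+^m$ for integers $z\ge0$, Jensen's inequality yields $g(1+b)\ge(\omega^2\sqrt n)^m$.

As $(s-\eta)/(b+\eta)\ge\omega/2$, inequality (2) gives
$$g(1-s)\le(2\omega e^{-\omega/2}\sqrt n)^m.$$
With $z=\sqrt n/\log^{10}n$, Markov's inequality now gives
$$Q(Z_v(1-s)>z)\le g(1-s)/(z/2)^m\le e^{-m}.\qquad∎$$

## 3. Two estimates for a pair of points

Let $I=[1+s,2-2s]$. Because $s=o(\tau)$, the next lemma reaches close enough to the corners of $[1,2]^2$ to give sharp constants.

**Lemma 8.** Uniformly over $u\ne v$ and Borel sets $R\subseteq I^2$,
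$$Q\big((x_{uw},x_{vw})\notin R\ \ \forall w\ne u,v\big)\le2e^{-(1-o(1))n|R|}+\text{a negligible term}.$$

*Proof.* Call the event $A$. It does not involve $x_{uv}$, so (3) gives $Q(A)\le2Q(A,\ x_{uv}\in B)$.

Start with $x\sim Q$. For each $w\ne u,v$ in turn, resample $(x_{uw},x_{vw})$ from its conditional law given the current values of all other coordinates. The final configuration $x'$ also has law $Q$, and $x'_{uv}=x_{uv}$. At all times, each coordinate has either its value in $x$ or its value in $x'$.

Suppose $x_{uv}\in B$. The triangle $uvw$ then imposes no constraint. Hence the new pair at step $w$ is uniform on a rectangle $J\times J'\subseteq[1-\delta,2]^2$. Call the step *open* if this rectangle contains $I^2$. Openness is determined before the step, and an open step lands in $R$ with conditional probability at least $p=|R|/(1+\delta)^2$.

If $I\not\subseteq J$, there are $t\in I$ and $z\notin\{u,v,w\}$ such that $t$ and the current lengths of $uz$ and $zw$ violate a triangle inequality. Both of these lengths must lie outside $B$. Moreover, one is less than $1-s$, since otherwise their difference is at most $1+s$ and their sum is at least $2-2s$. The same reasoning applies to $J'$, with $v$ in place of $u$.

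Suppose that both $x$ and $x'$ satisfy Lemma 7(a) and (c), which fails with negligible probability. Counting these two-edge paths shows that the number of steps that are not open is at most
$$4\cdot16n\delta\cdot\frac{2\sqrt n}{\log^{10}n}=\frac{128n}{\log^5n}.$$
So there are at least $n'=n-2-128n/\log^5n$ open steps. The probability that there are at least $n'$ open steps and all of them miss $R$ is at most $(1-p)^{n'}$. ∎

The second estimate goes in the opposite direction.

**Lemma 9.** Let $0<t\le a\le\delta$. Put $y_e=\min(x_e,1+a)$ and
$$S_{uv}(t)=\sum_{w\ne u,v}\big[(1+t-x_{uw})_++(1+t-x_{vw})_+\big].$$
Then $S_{uv}(t)$ is a function of $(y_e)_{e\ne uv}$, and
$$P_a(L_{uv}\le1-t\mid y)\ge\exp\big(-(1+O(\delta))S_{uv}(t)\big).$$

*Proof.* The first assertion holds because $t\le a$.

Call a pair *low* if its length is less than $1+a$, and *high* otherwise. Conditioning on $y$ reveals the low pairs and their lengths. A triangle with at least two high sides automatically satisfies its inequalities. So the high coordinates are conditionally independent, each uniform on an interval containing $[1+a,2-2a]$.

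Suppose $|x_{uw}-x_{vw}|>1-t$, with, say, $x_{uw}$ the smaller coordinate. Then $x_{uw}<1+t$, so $uw$ is low. The pair $vw$ is high, with length in $(x_{uw}+1-t,2]$, an interval of length $1+t-x_{uw}\le2\delta$.

Hence the conditional probability $p_w$ that $|x_{uw}-x_{vw}|>1-t$ is at most $\beta$ times the $w$-th summand of $S_{uv}(t)$, and is also at most $3\delta$. These events are conditionally independent, so the required probability is $\prod_w(1-p_w)$. The bound follows. ∎

## 4. Proof of Theorem 2

We must show that $(1-\min_e x_e)/\tau\to\sqrt{3/2}$ in probability. Fix $c>0$ and put $a=\sqrt c\,\tau$.

**Suppose $c>3/2$.** The set $R=\{(p,q)\in I^2:|p-q|>1-a\}$ has area
$$(a-3s)^2=(c+o(1))\frac{\log n}n.$$
Lemma 8 gives $Q(L_{12}\le1-a)\le n^{-c+o(1)}$. Since $x_{12}\ge L_{12}$, conditioning on the other coordinates gives
$$Q(x_{12}\le1-a)\le\beta\delta\,Q(L_{12}\le1-a)\le n^{-1/2-c+o(1)}.$$
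A union bound shows that whp $\min_e x_e>1-a$.

**Suppose $c<3/2$.** We show that $P(K_a)\to0$. Otherwise, pass to a subsequence on which $P(K_a)\ge\epsilon>0$. The following estimates are uniform in $t\in[a,a+\eta]$.

We have $P_t\le P/\epsilon$. By Lemma 7(b) and symmetry, $P_t(x_{12}\le1)=O(\omega\eta)=o(t)$. Therefore
$$E_t(1+t-x_{12})_+\le\beta t^2/2+2tP_t(x_{12}\le1)=(\tfrac12+o(1))t^2.$$
Thus $E_tS_{12}(t)\le(c+o(1))\log n$. Lemma 9 and Jensen's inequality give
$$P_t(L_{12}\le1-t)\ge n^{-c-o(1)}.\tag{5}$$

Let $V(t)=\operatorname{Vol}K_t$, and let $A(t)$ be the $(N-1)$-dimensional volume of the face $K_t\cap\{x_{12}=1-t\}$. If $x\in K_t$ and $L_{12}\le1-t$, then replacing $x_{12}$ by $1-t$ produces a point of this face. The fibres of this projection have length at most 2. So (5) implies
$$2A(t)\ge V(t)n^{-c-o(1)}\ge V(a)n^{-c-o(1)}.$$
Decompose $K_{a+\eta}\setminus K_a$ according to the position and value of the smallest coordinate. This gives
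$$V(1)\ge V(a+\eta)-V(a)=N\int_a^{a+\eta}A(t)\,dt\ge V(a)\,n^{3/2-c-o(1)}.$$
Hence $P(K_a)=V(a)/V(1)\to0$, a contradiction. ∎

## 5. The accuracy of one-point extensions

For $1\le m<n$, define
$$\rho_m=\max_{u_1,\dots,u_m\text{ distinct}}\ \max_{t\in[1,2]^m}\ \min_{w\notin\{u_1,\dots,u_m\}}\ \max_i|x_{u_iw}-t_i|.$$
Put $r_m=(m\log n/n)^{1/m}$. For $2\le m\le\frac12\log n$, we have $n^{-1/m}\le r_m\le e^{-2+o(1)}$.

**Proposition 10.** Fix $0<\epsilon<\frac12$, and let $2\le m=m(n)\le\frac12\log n$. Whp:

- (a) $\rho_1\le4s$;
- (b) $\rho_m\le(1+2\epsilon)r_m$;
- (c) there are distinct $u_1,\dots,u_m$ such that every other point $w$ satisfies $\min_i x_{u_iw}\le2-(1-\epsilon)r_m$.

*Proof.* We work under $Q$.

(a) Apply Lemma 8 to $R=J\times I$ for each interval $J=[1+is,1+(i+1)s]\subseteq I$ with $i\in\mathbb Z$. Whp every vertex has a distance in every such $J$. Every point of $[1,2]$ is within $4s$ of all points of some such $J$.

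(b) Put $r=(1+\epsilon)r_m$. Let $b=2s$ if $m=2$, and $b=2\delta$ if $m\ge3$. In both cases $b=o(r)$. Set $I'=[1+b,2-b]$.

For fixed distinct $u_1,\dots,u_m$ and a box $R\subseteq(I')^m$, we claim that
$$Q\big((x_{u_iw})_{i\le m}\notin R\text{ for every other }w\big)\le2e^{-(1-o(1))n|R|},\tag{6}$$
with an additional negligible term when $m=2$. For $m=2$ this is Lemma 8. For $m\ge3$ we have $I'\subseteq B$. By (3), each vector $(x_{u_iw})_{i\le m}$ then lies in $R$ with probability at least $|R|(1+\delta)^{-m}$, conditionally on all coordinates outside that vector. Since $m\delta=o(1)$, (6) follows.

Consider the two *end intervals* of $I'$ of length $r$, and the *long intervals* $[ir/2,(i+3)r/2]\subseteq I'$ with $i\in\mathbb Z$. There are at most $2/r$ long intervals.

Every $t\in[1,2]$ is within $r+b$ of all points of one of these intervals. Indeed, if $[t-r,t+r]\subseteq I'$, then $[t-r,t+r]$ contains a long interval. Otherwise an end interval works. It therefore suffices to show that, for every tuple, every box made from these intervals is hit.

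A box $R$ with $j$ long sides satisfies
$$n|R|=n(3/2)^jr^m\ge(1+j/2)(1+2\epsilon)m\log n.$$
The right side of (6) is therefore at most $2n^{-(1+\epsilon)m-j}$. Summing over tuples and boxes gives at most
$$2n^{-\epsilon m}\left(2+\frac2{rn}\right)^m\le2(3n^{-\epsilon})^m=o(1).$$
For $m=2$ there are only polynomially many negligible terms to add.

(c) The graph $\{e:x_e>2-(1-\epsilon)r_m\}$ is stochastically dominated by $G(n,p)$, where $p=(1-\epsilon/2)r_m\le\frac14$. It suffices to show that $G(n,p)$ whp has an $m$-set with no common neighbour. This is a standard second-moment calculation, which we include because $m$ may grow.

Let $Y$ count these sets. We have $np^m\le(1-\epsilon/2)m\log n$. Each set is counted with probability $\pi=(1-p^m)^{n-m}=(1+o(1))e^{-np^m}$, so
$$EY\ge(1-o(1))(n^{\epsilon/2}/m)^m\to\infty.$$
Two sets with $j<m$ common elements are both counted with probability at most
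$$(1-2p^m+p^{2m-j})^{n-2m}\le(1+o(1))\pi^2\exp(np^{2m-j}).$$
For $j=0$, the last exponent is $o(1)$. For $1\le j<m$, the inequality $m/j\le m-j+1\le2^{m-j}$ gives
$$np^{2m-j}\le j(2p)^{m-j}\log n\le\tfrac j2\log n.$$
The proportion of pairs of $m$-sets with intersection of size $j$ is at most $(m^2/n)^j$. Consequently
$$\frac{EY^2}{(EY)^2}\le\frac1{EY}+(1+o(1))\sum_{j\ge0}\left(\frac{m^2}{\sqrt n}\right)^j=1+o(1).$$
Chebyshev's inequality gives $Y>0$ whp. ∎

## 6. Proof of Theorem 1

Let $M$ be a metric space with all nonzero distances in $[\frac12,1]$ and the following property: every prescription of distances in $[\frac12,1]$ to finitely many distinct points is realized by a further point. Such a space is obtained by repeatedly adjoining points, since these distances cannot violate a triangle inequality. It satisfies the axioms of $T_{\rm AS}$, so $\sigma^{\rm AS}=\sigma^M$.

Put $\gamma=(1-\min_e x_e)_+$ and $\xi=\frac12\max(\gamma,\rho_{k-1})$. We use a back-and-forth argument, as in [3, 4]. Call assignments $\bar a\in X_n^k$ and $\bar b\in M^k$ *close* if they have the same equality pattern and
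$$|d(a_i,a_j)-d(b_i,b_j)|\le\xi\quad\text{for all }i,j.$$

If the $i$-th entry of one of two close assignments is changed, the $i$-th entry of the other can be changed to restore closeness:

- If the new entry equals another entry, copy that equality.
- Otherwise, if the new entry is $a\in X_n$, choose $b\in M$ with $d(b,b_j)=\max(d(a,a_j),\frac12)$ for all $j\ne i$. The errors are at most $\gamma/2$.
- Otherwise the new entry is some $b\in M$. Pad the distinct points among the $a_j$, $j\ne i$, to $k-1$ points, and apply the definition of $\rho_{k-1}$ with targets $2d(b,b_j)$. The errors are at most $\rho_{k-1}/2$.

Induction on formulas in these $k$ variables now gives
$$|\varphi^{X_n}(\bar a)-\varphi^M(\bar b)|\le\mu_\varphi(\xi)$$
for all close assignments. The atomic and connective steps hold by definition, and the replacement property gives the quantifier step. Constant assignments are close, so the inequality applies to every sentence.

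By Theorem 2, $\gamma/\tau\to\sqrt{3/2}$ in probability. Also $4s=o(\tau)$, $r_2=\sqrt2\,\tau$, and $r_m\ge n^{-1/3}$ for $m\ge3$. Proposition 10 therefore gives $\xi\le(1+\epsilon)\Delta_k(n)$ whp, for every fixed $\epsilon>0$. This proves part 1.

For part 2, note that $\sigma_k^M=0$, and that whp all nonzero distances in $X_n$ exceed $\frac14>\Delta_k(n)$. For $k=2$, evaluate at a closest pair and use Theorem 2. For $k\ge3$, evaluate at the tuple from Proposition 10(c), with $m=k-1$. This gives $\sigma_k^{X_n}\ge(1-\epsilon)r_{k-1}/2$. ∎

## 7. Proof of Theorem 3

Suppose first that $\frac12\notin T$. A sentence mentions only finitely many thresholds. Whp those below $\frac12$ define equality. The others cut $[\frac12,1]$ into finitely many intervals of positive length, and so colour the pairs. Since $\rho_m\to0$ in probability for each fixed $m$, this colouring satisfies each extension axiom whp. These axioms form a complete theory, and the zero–one law follows as in [3].

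For the second half, we use only the graph $G=\{e:x_e\le1\}$, which is defined by the threshold $\frac12$. We follow the strategy of interpreting arithmetic on small sets, due to Kaufmann and Shelah [5] and Shelah and Spencer [8]. The additional difficulty is that the edges of $G$ are dependent.

We work under $P_a$ with $a=2\tau$. This is permissible because $P(K_a)\to1$ by Theorem 2. In particular $P_a\le2P$. Put
$$D=2\omega\sqrt n,\quad \kappa=e^{-\omega^7},\quad p_-=\kappa\eta,\quad p_+=3\tau,\quad \ell=\lfloor\log\log n\rfloor.$$
Let $\mathcal D$ be the event that $Z_v(1+\eta)\le D$ for all $v$. Its complement has negligible probability by Lemma 7(b). On $\mathcal D$, the graph $G$ has maximum degree at most $D$.

### Exposing the graph

**Lemma 11.** Fix a deterministic algorithm that adaptively queries distinct pairs for membership in $G$. The answers can be changed on an event of negligible probability so that each is positive with conditional probability in $[p_-,p_+]$, given the previous answers. The bound is uniform over algorithms.

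*Proof.* Let $H$ be a history of answers and $e$ the next pair queried. By (3), $P_a(e\in G\mid H)\le\beta a\le p_+$.

If $L_e\le1-\eta$, then, given all other coordinates, $e\in G$ with probability at least $\eta/2$. Lemma 9 therefore gives
$$P_a\big(e\in G\mid(y_f)_{f\ne e}\big)\ge\tfrac\eta2\exp(-2S_e(\eta)).$$
On $\mathcal D$ we have $S_e(\eta)\le2D(a+\eta)\le10\omega^6$. Since $H$ is determined by $(y_f)_{f\ne e}$,
$$P_a(e\in G\mid H)\ge\tfrac\eta2\exp(-20\omega^6)\,P_a(\mathcal D\mid H).$$
This is at least $p_-$ whenever $P_a(\mathcal D^c\mid H)\le\frac12$.

By the martingale maximal inequality, the probability that this last condition ever fails is at most $2P_a(\mathcal D^c)$. From its first failure onwards, replace the answers by independent coins of bias $p_-$. ∎

Write $\Gamma(v)$ for the neighbourhood of $v$ in $G$, and put $C(v,v')=\Gamma(v)\cap\Gamma(v')$. Write $u\approx z$ if $C(u,z)\ne\emptyset$.

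**Lemma 12.** Whp the following holds. For every $W\subseteq[n]$ with $|W|\le\ell$, and every list $W_1,\dots,W_j\subseteq W$ with $1\le j\le\ell$, there are $v,v'$ and distinct $z_1,\dots,z_j$ such that
$$C(v,v')=\{z_1,\dots,z_j\},\qquad \{u\in W:u\approx z_i\}=W_i\quad(1\le i\le j).$$

*Proof.* There are $\exp(o(\log^2n))$ choices of $W$ and the list. It suffices to show that a fixed choice fails with negligible probability.

We describe an algorithm and use the modified answers of Lemma 11. The algorithm aborts if it finds a degree exceeding $D$, which has negligible probability. It also aborts if one of the Chernoff estimates below fails. All the means involved are at least $n^{1/2-o(1)}$, so these failures are negligible too.

Since $Dp_+=6\omega^6$, we have $(1-p_+)^{\ell D}\ge\kappa$. Suppose that we query previously unqueried pairs joining a vertex $z$ to a set $A$ with $|A|\le\ell D$, and that $A_1,\dots,A_h\subseteq A$ are disjoint. The conditional probability that $z$ has exactly one neighbour in each $A_i$, and no others in $A$, is at least
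$$\kappa\prod_{i=1}^h(|A_i|p_-).\tag{7}$$

*Step 1.* Query the pairs inside $W$. Then query the pairs from each outside vertex to $W$, one vertex at a time. For $u\in W$, let $A_u$ be the set of outside vertices whose only neighbour in $W$ is $u$. By (7) and Chernoff's bound, $|A_u|\ge\kappa^3\sqrt n$.

Let $A$ be the set of all outside vertices with a neighbour in $W$, and put $V=[n]\setminus(W\cup A)$. Then $|A|\le\ell D$ and $|V|=(1-o(1))n$.

*Step 2.* Put $W_0=\emptyset$, and split $V$ into nearly equal parts indexed by $0,\dots,j$. For each $z\in V$ in turn, query its pairs to $A$. Let $V_i$ consist of the vertices in part $i$ that have exactly one neighbour in each $A_u$ with $u\in W_i$, and no other neighbours in $A$.

By (7), each vertex of part $i$ qualifies with conditional probability at least $\kappa^{4\ell+1}$. Chernoff's bound gives $|V_i|\ge\kappa^{5\ell}n$. Any common neighbour of a vertex of $V$ and a vertex of $W$ lies in $A$. Hence every $z\in V_i$ satisfies $\{u\in W:u\approx z\}=W_i$.

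*Step 3.* Take the least $v\in V_0$ and query its remaining pairs. Then $\Gamma(v)\subseteq V$ and $|\Gamma(v)|\le D$. By Chernoff's bound, $|\Gamma(v)\cap V_i|\ge\kappa^{6\ell}\sqrt n$ for $1\le i\le j$.

*Step 4.* For each $v'\in V\setminus(\Gamma(v)\cup\{v\})$ in turn, query its pairs to $\Gamma(v)$. None of these has been queried before. By (7), with conditional probability at least
$$\kappa^{1+\ell(6\ell+1)}=n^{-o(1)},$$
the set $C(v,v')$ consists of exactly one vertex from each of $V_1,\dots,V_j$. There are $(1-o(1))n$ trials, so the probability that all fail is negligible. ∎

### A nonconvergent sentence

Assume the conclusion of Lemma 12. For a parameter pair $c=(v,v')$, define first-order formulas
$$E_c(u,w):\quad\exists z\in C(v,v')\ (u\approx z\wedge w\approx z),$$
$$u\prec_c w:\quad\exists z\in C(v,v')\ (u\approx z\wedge w\not\approx z).$$

Let $|W|\le\sqrt\ell$. We apply Lemma 12 to three kinds of list, each including the empty set.

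- The initial segments of a linear order on $W$ make $\prec_c$ equal to that order on $W$.
- The edges of a graph on $W$ make $E_c$ equal to that graph on distinct points of $W$.
- A list of singletons makes $E_c(u,u)$ define any prescribed subset of $W$.

Hence, as its parameters vary, the single formula
$$\theta(u,w):\quad(u\prec_{c_0}w\wedge E_{c_1}(u,w))\vee(w\prec_{c_0}u\wedge E_{c_2}(u,w))\vee(u=w\wedge E_{c_3}(u,u))$$
defines every binary relation on $W$.

Let $\operatorname{tow}(0)=1$ and $\operatorname{tow}(i+1)=2^{\operatorname{tow}(i)}$. For $j\ge2$, let $\mathcal A_j$ be $\{0,\dots,j-1\}$ with its order and the restricted graphs of the functions $2i$, $2^i$, $\operatorname{tow}(i)$ and $i\bmod6$. The order axioms and the recursion equations for these functions give a sentence $\alpha$, in five binary relations, whose finite models are exactly the $\mathcal A_j$ up to isomorphism. Another sentence $\chi$ says in $\mathcal A_j$ that the largest $i$ with $\operatorname{tow}(i)<j$ is congruent to 0, 1 or 2 modulo 6.

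A *code* is a parameter tuple specifying a universe $C=C(v,v')$ and five instances of $\theta$ whose restrictions to $C$ satisfy $\alpha$. A code is *maximal* if there is no code with universe $C'$ for which some instance of $\theta$, restricted to $C\times C'$, is a non-surjective injection $C\to C'$. Both notions are first-order in the parameters. Let $\Phi$ be the sentence
$$\text{“some maximal code satisfies }\chi\text{.”}$$

By Lemma 12, there are codes of every size $j$ with $2\le j\le\sqrt\ell$. A code of largest size is maximal. A code of size $j$ with $2j+1\le\sqrt\ell$ is not maximal, because $\theta$ defines every relation on the union of its universe with that of a code of size $j+1$. So maximal codes exist, and all have size between $\sqrt\ell/3$ and $n$.

Now take $n=\operatorname{tow}(h)$ with $h$ large. Then $\sqrt\ell/3>\operatorname{tow}(h-3)$. For every maximal code, of size $j$ say, the largest $i$ with $\operatorname{tow}(i)<j$ therefore lies in $\{h-3,h-2,h-1\}$.

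Consequently $\Phi$ holds whp along $h\equiv3\pmod6$, and fails whp along $h\equiv0\pmod6$. ∎
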